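\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Zhat}{\widehat Z}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\out}{out}

\title{Negative correlation at all distances for the random-cluster model\\ below one on expanders and lattices}
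\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distinct edges are conjectured to be negatively correlated in the random-cluster model with cluster weight $q<1$. Tang and Zhang proved this on a class of regular graphs of degree $d\to\infty$, for fixed $p$ and for edges at distance $o(d/\log d)$.

We prove strict negative correlation for \emph{every} pair of edges in two settings: on all $d$-regular graphs whose unnormalized edge-expansion constant is at least $16$, and on $\ZZ^d$ with wired boundary conditions for every $d\ge3$. Both results hold for all $q\in[0,1)$ whenever $(1-p)^d\le d^{-C}$, where $C$ is an absolute constant. The degree may therefore stay bounded, and in high degree $p$ may be within a logarithmic factor of the percolation threshold. A two-scale version contains the theorem of Tang and Zhang and removes their distance restriction on hypercubes and fixed-side tori.

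The proof does not isolate a leading term. It uses an expansion whose terms all have one sign, and controls the terms that lose this sign under differentiation by a surgery near each of the two edges.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite connected graph. Write $\PP_p$ for Bernoulli bond percolation on $G$, and $k(\omega)$ for the number of clusters of a configuration $\omega\subseteq E$. For $p\in(0,1)$ and $q\in[0,1]$, the random-cluster measure is
\begin{equation}\label{eq:measure}
\mu_{G,p,q}(\omega)=\frac{\PP_p(\omega)\,q^{k(\omega)-1}}{\Zhat},
\qquad \Zhat=\EE_p\bigl[q^{k(\omega)-1}\bigr],
\end{equation}
with $0^0=1$. At $q=0$ it is percolation conditioned to be connected. See \cite{Grimmett} for background.

\subsection{Negative dependence below one}

Let $X_g$ indicate that the edge $g$ is open. For $q\ge1$ these variables are positively associated. The opposite behavior has long been expected for $q<1$ \cite{Pemantle,GW,KN}. Its most basic form is the following.

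\begin{conjecture}[Pairwise negative correlation]
If $q<1$ and $e\ne f$, then $\Cov_{\mu_{G,p,q}}(X_e,X_f)\le0$.
\end{conjecture}

\subsection{Historical background and current status}

The inequality is known on series--parallel graphs \cite{Wagner}, and Park \cite{Park} obtained further negative dependence on wired trees. On complete graphs, Tang and Zhang \cite{TZcomplete} treated uniform connected subgraphs for large order, and \c{C}i\c{c}eksiz and Ravichandran \cite{CR} treated all $q<1$ and $p\ge1/2$. Cao and Fu \cite{CF} handled uniform forests and uniform connected subgraphs of complete bipartite graphs. On arbitrary graphs the inequality holds up to a multiplicative constant \cite{BH,TZbounds}.

The closest earlier work is that of Tang and Zhang \cite{TZ}. They consider $d_n$-regular graphs with $d_n\to\infty$ that satisfy
\begin{equation}\label{eq:TZ}
|\partial S|\ge h\bigl(|S|+d_n\min\{|S|,L_n\}\bigr),
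\qquad L_n=\lceil16(r_n+2)/h\rceil,
\end{equation}
for all sets $S$ containing at most half of the vertices. Here $\partial S$ is the edge boundary. For fixed $p$, they prove negative correlation up to distance $r_n$, provided $r_n\log d_n=o(d_n)$. Their argument computes the contribution of shortest paths to a signed cluster expansion and bounds all other terms in absolute value.

Such a comparison has a limited range, because corrections accumulate along the path. In a graph of fixed degree and growing diameter, they eventually cease to be small relative to the shortest-path term. Likewise, the convergent expansions available for $p$ near one \cite{PS} give decay estimates but do not determine the sign of the covariance.

\subsection{The graph conditions and the main theorems}

The distance between two edges is the distance between their endpoint sets. Let $G$ be a simple $d$-regular graph on $N\ge2$ vertices. For $h\in(0,1]$ and $r\in\{0,1,\dots,\infty\}$, consider the condition
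\begin{equation}\label{eq:iso}
|\partial S|\ge h|S|\quad\text{and}\quad
|\partial S|\ge16\min\{|S|,\,d(r+2)\}
\qquad(1\le|S|\le N/2).
\end{equation}

\begin{theorem}\label{thm:expander}
For each $h\in(0,1]$ there is a constant $C=C(h)$ with the following property. Suppose that $G$ satisfies \eqref{eq:iso} and that $(1-p)^d\le d^{-C}$. Then, for all $q\in[0,1)$ and all distinct edges $e,f$ at distance $\ell\le r$,
\[
\Cov_{\mu_{G,p,q}}(X_e,X_f)\le-\tfrac1{10}(1-q)\,p^{2\ell+2}(1-p)^{d(\ell+1)}<0 .
\]
\end{theorem}

No relation between $r$ and $d$ is required. The choice $h=1$, $r=\infty$ gives the following.

\begin{corollary}\label{cor:all}
There is an absolute constant $C$ such that every pair of distinct edges is strictly negatively correlated whenever $q\in[0,1)$, $(1-p)^d\le d^{-C}$, and $G$ is a simple $d$-regular graph with $|\partial S|\ge16|S|$ for all $|S|\le N/2$.
\end{corollary}

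The second theorem concerns the lattice. Let $\Lambda\subset\ZZ^d$ be a box, that is, a finite product of integer intervals. Let $G_\Lambda$ consist of the edges meeting $\Lambda$, with all endpoints outside $\Lambda$ identified. Then $\mu_{G_\Lambda,p,q}$ is the wired measure.

\begin{theorem}\label{thm:lattice}
There is an absolute constant $C$ with the following property. Let $d\ge3$ and $(1-p)^d\le d^{-C}$. Then, for every box $\Lambda$, all $q\in[0,1)$, and all distinct edges $e,f$ of $G_\Lambda$ at distance $\ell$ in $\ZZ^d$,
\[
\Cov_{\mu_{G_\Lambda,p,q}}(X_e,X_f)\le-\tfrac12(1-q)\,p^{2\ell+2}(1-p)^{2d(\ell+1)}<0 .
\]
The same bound holds in every weak limit of these measures as $\Lambda\uparrow\ZZ^d$.
\end{theorem}

\subsection{Scope of the results and examples}

For fixed $d$, the condition on $p$ holds on an interval $[p_0(d),1)$. In general it follows from $p\ge C(\log d)/d$, whereas Bernoulli percolation is subcritical below a constant multiple of $1/d$.

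Condition \eqref{eq:TZ} implies \eqref{eq:iso} once $hd_n\ge16$, so Theorem~\ref{thm:expander} contains the negative-correlation theorem of \cite{TZ}. Section~\ref{sec:examples} shows that the conclusion holds for all edge pairs in each family of examples considered there, and also in random regular graphs of fixed degree at least $46$.

We do not decide the conjecture on arbitrary graphs. Tang and Zhang show that the case of unrestricted regular graphs of high degree is already equivalent to the general one \cite[Proposition~1.1]{TZ}. Our results also leave out smaller values of $p$, and hence the forest limit.

\subsection{A one-signed expansion and the proof strategy}

We introduce a field $z_x$ at each vertex. For $q<1$, the negative logarithm of the partition function has nonnegative Taylor coefficients $m(\bn)$ in these fields. At $q=0$ this is the structure behind cluster popping \cite{GP,GJ}. A polymer representation with activities of one sign, and the resulting sign of the coefficients, also appear in the recent preprint \cite{treelike}. We claim no novelty for the sign property. We give a direct proof because we need to know how the activities depend on the edge parameters.

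The covariance is a mixed derivative in the parameters of $e$ and $f$. After differentiation, a term keeps the correct sign unless its support contains both endpoints of $e$ or both endpoints of $f$. Thus the long connection between the two edges needs no estimate, and only its two ends require attention.

To treat the end at $e$, we find the first sphere around $e$ that the term meets exactly once. The coefficient factorizes at that vertex, and we replace the part inside the sphere by a shortest path. An isoperimetric estimate shows that this increases the total weight by a large factor, while the outer part is unchanged. Decompositions at such vertices are familiar from Ornstein--Zernike theory \cite{CCC}.

On finite expanders we must also discard configurations without a giant cluster. For this step, and in the use of the cut count of \cite{Carlson}, we follow \cite{TZ}.

\subsection{Notation and organization}

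Throughout, $s=1-p$ and $\tau=1-q\in(0,1]$. A vertex set is connected if it induces a connected graph. We write $z^A=\prod_{x\in A}z_x$, and $\one_A$ for the indicator vector of $A$. For a multi-index $\bn=(n_x)$, put $z^{\bn}=\prod_xz_x^{n_x}$, $|\bn|=\sum_xn_x$ and $n(A)=\sum_{x\in A}n_x$. An edge is identified with its endpoint set, so $n(e)$ is defined.

Section~\ref{sec:polymers} establishes the exact identities. Section~\ref{sec:estimates} contains the counting and isoperimetric estimates, and Section~\ref{sec:surgery} the surgery. Section~\ref{sec:proofs} proves the theorems and treats the examples. Appendix~\ref{sec:index} lists the main symbols.

\section{Partition functions and polymers}\label{sec:polymers}

In this section $G=(V,E)$ is any finite simple graph. Each edge has its own parameter $p_g\in(0,1]$, with $s_g=1-p_g$, and $\EE$ is expectation under independent percolation. We write $s^{\partial C}=\prod_{g\in\partial C}s_g$.

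\subsection{The partition function in a field}

Define
\begin{equation}\label{eq:Z}
\cZ_G(z)=\EE\prod_K(1-\tau z^K),
\end{equation}
where $K$ runs over the vertex sets of the clusters. This polynomial is affine in each $z_x$, and $\cZ_G(0)=1$.

\begin{lemma}[Restriction]\label{lem:restrict}
If $z$ vanishes outside $H\subseteq V$, then $\cZ_G(z)=\cZ_{G[H]}\bigl((\sigma_xz_x)_{x\in H}\bigr)$, where $\sigma_x$ is the product of $s_g$ over the edges from $x$ to $V\setminus H$.
\end{lemma}

\begin{proof}
Condition on the edges inside $H$. A cluster $K$ of this configuration is a cluster of $G$ with probability $\sigma^K$, independently for different $K$. Clusters of $G$ that leave $H$ contribute the factor one. Averaging therefore gives the factor $1-\tau\sigma^Kz^K$ for each $K$.
\end{proof}

\subsection{A polymer representation with one sign}

Let $\varnothing\ne R\subseteq V$. Write $K_R$ for the union of the clusters meeting $R$, and $\pi_R$ for the partition that the clusters induce on $R$. For a function $F$ on the partitions of $R$, put
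\[
W_G(R,F;z)=\EE\Bigl[F(\pi_R)\,z^{K_R\setminus R}\prod_{K\cap R=\varnothing}(1-\tau z^K)\Bigr].
\]
Call $F$ \emph{monotone} if it is nonnegative and does not decrease when blocks are merged.

\begin{lemma}\label{lem:root}
If $F$ is monotone, then
\begin{equation}\label{eq:root}
W_G(R,F;z)=\sum_{R\subseteq C\subseteq V}u_G(C;R,F)\,s^{\partial C}z^{C\setminus R}\,\cZ_G(z\one_{V\setminus C}),
\end{equation}
with coefficients satisfying the following.
\begin{enumerate}
\item[\rm(i)] $u_G(C;R,F)$ is a polynomial with nonnegative coefficients in the variables $p_g,s_g$ of the edges inside $C$. Its degree in each pair $(p_g,s_g)$ is at most two.
\item[\rm(ii)] $u_G(C;R,F)\le\max F$.
\item[\rm(iii)] $u_G(C;R,F)=0$ unless every component of $G[C]$ meets $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $\partial R=\varnothing$, take $u_G(R;R,F)=\EE F(\pi_R)$ and set the other coefficients to zero.

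Otherwise choose $g=xy$ with $x\in R$ and $y\notin R$. Put $G'=G-g$ and $R'=R\cup\{y\}$. For a partition $\pi$ of $R'$, let $F^+(\pi)$ be the value of $F$ after merging the blocks of $x$ and $y$ and restricting to $R$. Also define
\[
F^0(\pi)=\begin{cases}-\tau F(\pi|_R),&\{y\}\text{ is a block of }\pi,\\ F(\pi|_R),&\text{otherwise.}\end{cases}
\]
Conditioning on $g$ gives
\[
W_G(R,F;z)=s_gW_{G'}(R,F;z)+p_gz_yW_{G'}(R',F^+;z).
\]
The polynomial $W_{G'}(R,F;z)$ is affine in $z_y$. Distinguishing whether $y\in K_R$ shows that its slope is $W_{G'}(R',F^0;z)$. Let $z'$ be obtained from $z$ by replacing $z_y$ with $s_gz_y$, and set $F^*=F^++F^0$. Since $z_y-z_y'=p_gz_y$ and $F^++s_gF^0=p_gF^++s_gF^*$, we obtain
\begin{equation}\label{eq:step}
W_G(R,F;z)=s_gW_{G'}(R,F;z')+p_g^2z_yW_{G'}(R',F^+;z)+p_gs_gz_yW_{G'}(R',F^*;z).
\end{equation}

The function $F^+$ is monotone. The function $F^*$ equals $qF(\pi|_R)$ if $\{y\}$ is a block, and $F^+(\pi)+F(\pi|_R)$ otherwise. Hence $F^*$ is monotone too, and $\max F^*\le2\max F$. The induction hypothesis applies to all three terms of \eqref{eq:step}.

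For $C\ni x$, Lemma~\ref{lem:restrict} gives $\cZ_{G'}(z'\one_{V\setminus C})=\cZ_G(z\one_{V\setminus C})$. If also $y\in C$, then $z'$ may be replaced by $z$ on the left. Thus \eqref{eq:root} holds with $u_G(C;R,F)=u_{G'}(C;R,F)$ when $y\notin C$, the prefactor $s_g$ being absorbed in $s^{\partial C}$. When $y\in C$, it holds with
\[
u_G(C;R,F)=s_g^2u_{G'}(C;R,F)+p_g^2u_{G'}(C;R',F^+)+p_gs_gu_{G'}(C;R',F^*).
\]
Properties (i) and (iii) follow from these formulas. Property (ii) follows from $s_g^2+p_g^2+2p_gs_g=1$.
\end{proof}

Order the vertices. For a nonempty connected set $C$, define its \emph{activity} by
\begin{equation}\label{eq:activity}
\zeta(C)=\tau\,u_G(C;\{\min C\},1)\,s^{\partial C},
\qquad\text{so that}\qquad 0\le\zeta(C)\le\tau s^{\partial C}.
\end{equation}

\begin{proposition}[Exact polymer identity]\label{prop:polymer}
With $\mathcal C$ ranging over families of pairwise disjoint nonempty connected sets,
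\begin{equation}\label{eq:polymer}
\cZ_G(z)=\sum_{\mathcal C}\prod_{C\in\mathcal C}\bigl(-\zeta(C)z^C\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Expanding the factor of the cluster of $x$ in \eqref{eq:Z} gives
\begin{equation}\label{eq:onevertex}
\cZ_G(z)=\cZ_G(z\one_{V\setminus\{x\}})-\tau z_xW_G(\{x\},1;z).
\end{equation}
Apply this to $z\one_A$ with $x=\min A$, and use Lemma~\ref{lem:root}. With $C$ ranging over connected sets,
\[
\cZ_G(z\one_A)=\cZ_G(z\one_{A\setminus\{x\}})-\sum_{x\in C\subseteq A}\zeta(C)z^C\cZ_G(z\one_{A\setminus C}).
\]
The right side of \eqref{eq:polymer} satisfies the same recursion, and both sides equal one for $A=\varnothing$.
\end{proof}

\subsection{The coefficients of the logarithm}

For an ordered tuple $\Gamma=(C_1,\dots,C_k)$ of connected sets, let $\varphi(\Gamma)$ be the sum of $(-1)^{|A|}$ over the edge sets $A$ of the connected spanning subgraphs of its intersection graph. Then $(-1)^{k-1}\varphi(\Gamma)\ge0$; see \cite[Section~2.2]{SS}. Put
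\[
\wt(\Gamma)=\frac{|\varphi(\Gamma)|}{k!}\prod_{i=1}^k\zeta(C_i),
\qquad \bn(\Gamma)=\sum_{i=1}^k\one_{C_i}.
\]
The Mayer expansion of \eqref{eq:polymer} is the identity of formal power series
\begin{equation}\label{eq:log}
-\log\cZ_G(z)=\sum_{\bn}m_G(\bn)z^{\bn},
\qquad m_G(\bn)=\sum_{\bn(\Gamma)=\bn}\wt(\Gamma)\ge0 .
\end{equation}
The coefficient $m_G(\bn)$ vanishes unless the support of $\bn$ is nonempty and connected. If this support lies in $H$, Lemma~\ref{lem:restrict} gives
\begin{equation}\label{eq:mrestrict}
m_G(\bn)=m_{G[H]}(\bn)\,\sigma^{\bn}.
\end{equation}
In particular, $m_G(\bn)$ depends only on the edges meeting the support, so it is also defined on $\ZZ^d$. We write $m=m_G$.

\begin{lemma}[Convergence and second moments]\label{lem:moment}
Let $G$ be connected, and let $z\in[0,1]^V$ have a coordinate smaller than one. Then the series \eqref{eq:log} converges at $tz$ for some $t>1$. Moreover, if $K_x$ is the cluster of $x$ and $\EE z^{K_x}\le1/4$, then
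\[
\sum_{\bn}m(\bn)\,n_x^2\,z^{\bn}\le2\tau\,\EE z^{K_x}.
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, every configuration contributes nonnegatively to $\cZ_G(tz)$, and the fully open one contributes positively. Thus $-\log\cZ_G(tz)$ is analytic near $[0,1]$. Its Taylor coefficients in $t$ are nonnegative, so its radius of convergence exceeds one by Pringsheim's theorem.

Let $Q=\prod_{K\not\ni x}(1-\tau z^K)$. Then $\cZ_G(z)=(1-a)\EE Q$, where $a=\tau\EE[z^{K_x}Q]/\EE Q$ is linear in $z_x$ and $Q$ does not depend on $z_x$. Applying $(z_x\partial_{z_x})^2$ to \eqref{eq:log} shows that the sum in the lemma equals $a/(1-a)^2$. Opening an edge cannot decrease $Q$ or increase $z^{K_x}$. Harris's inequality therefore gives $a\le\tau\EE z^{K_x}\le1/4$, and the bound follows.
\end{proof}

For an edge $e$, set $D_e=s_e\,\partial/\partial p_e$, where $s_e=1-p_e$ varies with $p_e$. Let $\chi_e(\bn)$ indicate that both endpoints of $e$ lie in the support of $\bn$.

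\begin{lemma}[Differentiating a term]\label{lem:derivative}
Let $e\ne f$ and $p_e,p_f\ge p$. For a tuple $\Gamma$ with $\bn(\Gamma)=\bn$,
\begin{align}
D_eD_f\wt(\Gamma)&\ge n(e)n(f)\wt(\Gamma)\Bigl(1-\frac{\chi_e(\bn)+\chi_f(\bn)}p\Bigr),\label{eq:dlower}\\
|D_eD_f\wt(\Gamma)|&\le p^{-2}n(e)n(f)\wt(\Gamma).\label{eq:dabs}
\end{align}
Also $|D_e\wt(\Gamma)|\le p^{-1}n(e)\wt(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that $t$ members of $\Gamma$ contain both endpoints of $e$. Then $e$ is a boundary edge of $n(e)-2t$ members, and $2t\le n(e)\chi_e(\bn)$. By Lemma~\ref{lem:root}(i), $\wt(\Gamma)$ is a nonnegative combination of monomials in the edge variables. Each depends on $e$ through a factor $p_e^is_e^{\,n(e)-2t+j}$ with $i+j\le2t$. The operator $-D_e$ multiplies this monomial by
\[
n(e)-2t+j-i\,s_e/p_e\ \in\ [\,n(e)-2t/p,\ n(e)\,].
\]
This number has the form $n(e)(1-\theta_e)$ with $0\le\theta_e\le\chi_e(\bn)/p$. The same holds for $f$. Now use $(1-\theta_e)(1-\theta_f)\ge1-\theta_e-\theta_f$ and $|1-\theta_e|\le1/p$.
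\end{proof}

\begin{lemma}[Factorization at a cut vertex]\label{lem:factor}
Let $\bn_1,\bn_2$ have supports $U_1,U_2$ with $U_1\cap U_2=\{v\}$. Suppose that both take the value one at $v$, and that no edge joins $U_1\setminus\{v\}$ to $U_2\setminus\{v\}$. Then
\[
m(\bn_1+\bn_2-\one_v)\,m(\one_v)=m(\bn_1)\,m(\bn_2).
\]
\end{lemma}

\begin{proof}
Set $z=0$ outside $U_1\cup U_2$ and apply Lemma~\ref{lem:restrict}. The configurations on $G[U_1]$ and $G[U_2]$ are independent, and only their clusters at $v$ are merged. Hence
\[
\cZ_G(z)=A_1A_2-\tau\sigma_vz_vB_1B_2,
\]
where $A_i$ and $B_i$ involve only the variables of $U_i\setminus\{v\}$, and $A_i(0)=1$. The coefficient of $z_v^1$ in $-\log\cZ_G$ is $\tau\sigma_v(B_1/A_1)(B_2/A_2)$. This is a product of two series in disjoint sets of variables, which implies the identity.
\end{proof}

Suppose now that $G$ is $\Delta$-regular and all edge parameters equal $p$. On a single edge $xy$, the polynomial \eqref{eq:Z} is
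\[
(1-\tau sz_x)(1-\tau sz_y)-\tau p(p+qs)z_xz_y .
\]
Together with \eqref{eq:mrestrict}, this gives $m(\one_x)=\tau s^\Delta$ and $m(\one_{\{x,y\}})=\tau p(p+qs)s^{2\Delta-2}$. By Lemma~\ref{lem:factor}, an induced path $\gamma$ with $j$ edges therefore satisfies
\begin{equation}\label{eq:path}
m(\one_\gamma)=\tau\bigl(p(p+qs)\bigr)^js^{b_j}\ge\fm_j,
\qquad b_j:=\Delta(j+1)-2j,\quad \fm_j:=\tau p^{2j}s^{b_j}.
\end{equation}
This agrees with the shortest-path weight computed in \cite{TZ}.

\section{Activity estimates and isoperimetry}\label{sec:estimates}

All edge parameters now equal $p$. We treat two settings together.

\begin{itemize}
\item[(E)] $G$ is as in Theorem~\ref{thm:expander}, and $\Delta=d$. Testing \eqref{eq:iso} on a vertex gives $d\ge16$. A multi-index is \emph{admissible} if $|\bn|\le N/2$. The family $\cH$ consists of the nonempty connected sets with at most $N/2$ vertices. The \emph{hull} of $U\in\cH$ is $U$ itself.
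\item[(L)] $G=\ZZ^d$ with $d\ge3$, and $\Delta=2d$. A multi-index is \emph{admissible} if it is supported in $\Lambda$. The family $\cH$ consists of the finite nonempty connected sets with connected complement. The \emph{hull} of a finite connected set $U$ is the union of $U$ with the finite components of its complement.
\end{itemize}

In both settings the hull $\widehat U$ belongs to $\cH$ and satisfies $\partial\widehat U\subseteq\partial U$. If $U\subseteq H\in\cH$, then $\widehat U\subseteq H$.

\subsection{Connected sets with a prescribed boundary}

Every $H\in\cH$ has $|\partial H|\ge\Delta$. In (L) this is immediate. In (E) it follows from $|\partial H|\ge|H|(d+1-|H|)$ when $|H|\le d$, and from \eqref{eq:iso} otherwise. We use the following known count.

\begin{lemma}\label{lem:count}
There is a constant $A$, depending only on $h$ in \textup{(E)} and absolute in \textup{(L)}, such that for every vertex $x$ and every $b$,
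\[
\#\{H\in\cH:\ x\in H,\ |\partial H|=b\}\le\Delta^{Ab/\Delta}.
\]
\end{lemma}

In (E) this is \cite[Theorem~3]{Carlson}, which assumes $d$-regularity and the first inequality in \eqref{eq:iso}. In (L) it is the contour bound of Lebowitz and Mazel \cite{LM}, sharpened by Balister and Bollob\'as \cite{BB}. For its formulation in terms of connected sets with connected complement, see \cite[Section~1]{FS}.

Put
\[
\delta=\frac1{200},\qquad \eta=\Delta^{-4},\qquad \kappa=p^{-2}s^{\Delta/60}.
\]
The hypothesis of either theorem gives $s^\Delta\le\Delta^{-C}$. We choose $C$ so large that
\begin{equation}\label{eq:small}
\sup_x\sum_{H\in\cH,\ H\ni x}s^{\delta|\partial H|/2}\le\eta,
\qquad \kappa\le10^{-4},
\end{equation}
and, in setting (E), also
\begin{equation}\label{eq:smallE}
h\log(1/s)\ge400\,d^{-2}.
\end{equation}
Such a choice is possible. If $\delta C/2\ge A+5$, the sum in \eqref{eq:small} is at most $\sum_{b\ge\Delta}\Delta^{-5b/\Delta}\le\Delta^{-4}$. Moreover $s\le e^{-1/\Delta}$, so $p\ge1/(2\Delta)$ and $\kappa\le4\Delta^{2-C/60}$. Finally, \eqref{eq:smallE} holds when $C\ge400/h$.

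\subsection{A tail estimate}

Let $\out_H(x)$ be the number of neighbors of $x$ outside $H$. For an admissible $\bn$ whose support is connected and has hull $H$, define the \emph{cost}
\[
c(\bn)=\sum_xn_x\out_H(x).
\]
Every vertex of $H$ with a neighbor outside $H$ lies in the support, so $c(\bn)\ge|\partial H|$. By \eqref{eq:mrestrict}, $m(\bn)=m_{G[H]}(\bn)s^{c(\bn)}$.

\begin{lemma}\label{lem:tail}
Let $x$ be a vertex, let $e,f$ be edges, possibly equal, and let $B\ge0$. Summing over admissible $\bn$ with connected support, $n_x\ge1$ and $c(\bn)\ge B$, we have
\[
\sum m(\bn)\,n(e)n(f)\le\tau s^{(1-2\delta)B}.
\]
\end{lemma}

\begin{proof}
Fix the hull $H$, and put $z_y=s^{\delta\out_H(y)}$ for $y\in H$. The two lower bounds on $c(\bn)$ give
\[
m(\bn)\le s^{(1-2\delta)B}\,s^{\delta|\partial H|}\,m_{G[H]}(\bn)z^{\bn}.
\]

Consider percolation in which edges inside $H$ are closed with probability $s$ and edges of $\partial H$ with probability $s^\delta$. For $y\in H$, the expectation $\EE z^{K_y}$ in $G[H]$ is the probability that the cluster of $y$ in this percolation stays in $H$. On that event, the hull of the cluster is a member of $\cH$ inside $H$ that contains $y$ and whose boundary edges are all closed. Each edge is closed with probability at most $s^\delta$, so $\EE z^{K_y}\le\eta$ by \eqref{eq:small}.

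Apply Lemma~\ref{lem:moment} to $G[H]$ and use $n_yn_{y'}\le(n_y^2+n_{y'}^2)/2$. This yields
\[
\sum_{\bn}m_{G[H]}(\bn)z^{\bn}\,n(e)n(f)\le8\tau\eta .
\]
Summing over $H\ni x$ gives the bound $8\tau\eta^2s^{(1-2\delta)B}$, and $8\eta^2\le1$.
\end{proof}

\subsection{The cost of meeting every sphere twice}

Fix an edge $e$, and let $V_i$ be the set of vertices at distance $i$ from $e$. We call these sets \emph{layers}. Adjacent vertices lie in equal or consecutive layers.

\begin{proposition}\label{prop:thin}
Let $j\ge0$, with $j\le r$ in setting \textup{(E)}. Let $\bn$ be admissible, with connected support containing both endpoints of $e$. If $n(V_i)\ge2$ for all $i<j$ and $n(V_j)\ge1$, then
\begin{equation}\label{eq:thin}
c(\bn)\ge b_j+\frac{\Delta(j+1)}{36}.
\end{equation}
\end{proposition}

\begin{proof}[Proof in setting \textup{(E)}]
Let $U$ be the support. If $|U|\ge d(r+2)$, then $c(\bn)\ge16d(r+2)$, which suffices. Otherwise $c(\bn)\ge16|U|$. For $0\le i\le j$, set
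\[
a_i=\min\{n(V_i),2\},\qquad M_i=|U\cap(V_{i-1}\cup V_i\cup V_{i+1})|.
\]
A vertex of $U\cap V_i$ has at most $M_i$ neighbors in $U$, and $\sum_iM_i\le3|U|$. Hence
\[
c(\bn)\ge\sum_ia_i(d-M_i)_+,
\qquad
c(\bn)\ge\frac{16}3\sum_iM_i\ge\frac83\sum_ia_iM_i .
\]
Averaging these inequalities with weights $8/11$ and $3/11$ gives $c(\bn)\ge\frac8{11}d\sum_ia_i$. Since $\sum_ia_i\ge\max\{2,2j+1\}\ge\frac32(j+1)$, we get $c(\bn)\ge\frac{12}{11}d(j+1)$. This implies \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof in setting \textup{(L)}]
Let $H$ be the hull of the support. A \emph{run} is a maximal interval of $H$ on an axis-parallel line. Each vertex of $H$ lies on $d$ runs, and $|\partial H|$ is twice the number of runs. Choose a shortest path $\gamma$ in $H$ from $V_0$ to $V_j$, and let $k\ge j+1$ be its number of vertices. Call a run \emph{free} if it misses $\gamma$.

\smallskip\noindent\emph{Runs meeting $\gamma$.}
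A straight segment is the unique shortest path between its ends. A run that meets $\gamma$ therefore meets it in a subpath. There are consequently $dk-(k-1)$ such runs, and their contribution to $|\partial H|$ is
\begin{equation}\label{eq:runs}
(\Delta-2)k+2=b_j+(\Delta-2)(k-j-1).
\end{equation}

\noindent\emph{Free runs.}
Let $u\in H\setminus\gamma$. Suppose that two runs through $u$ meet $\gamma$, at distances $\alpha,\beta\ge1$ from $u$. The two meeting points have distance $\alpha+\beta$ both in $H$ and in $\ZZ^d$. The arc of $\gamma$ between them thus has length $\alpha+\beta$ and uses only the directions of these two runs. Three runs through $u$ cannot all meet $\gamma$: distances $\alpha,\beta,\beta'$, listed in order along $\gamma$, would give $(\alpha+\beta)+(\beta+\beta')=\alpha+\beta'$. Hence $u$ lies on at least $d-2$ free runs. Call $u$ \emph{special} if it lies on exactly $d-2$.

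Two adjacent vertices $u,u'$ of a free run cannot both be special. If they were, the associated arcs of $\gamma$, of lengths $L$ and $L'$, would lie in different hyperplanes perpendicular to that run. The arcs would be disjoint, so their outer ends would be at distance at least $L+L'+1$ along $\gamma$. But these ends are joined in $H$, through $u$ and $u'$, by a path of length at most $L+L'-1$.

Now take a component of $H\setminus\gamma$, and a shortest path $\gamma'$ within it from its lowest to its highest layer. Let $\gamma'$ have $k'$ vertices, of which $k''$ are not special. A free run meeting $\gamma'$ lies in this component, so it meets $\gamma'$ in a subpath. By the preceding paragraph, the number of edges of $\gamma'$ lying in free runs is at most $\min\{k',2k''\}\le k'/2+k''$. The number of free runs meeting $\gamma'$ is therefore at least
\[
(d-2)k'+k''-(k'/2+k'')=(d-\tfrac52)k'.
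\]
Here $k'$ is at least the number of layers met by the component, and different components share no free run. If $t$ layers meet $H\setminus\gamma$, the free runs thus contribute at least $(2d-5)t$ to $|\partial H|$. With \eqref{eq:runs}, we obtain
\begin{equation}\label{eq:excess}
c(\bn)\ge b_j+(\Delta-2)(k-j-1)+(2d-5)t+\sum_{x:\,n_x\ge2}\out_H(x).
\end{equation}

\noindent\emph{Counting layers.}
At least $\max\{1,j\}\ge(j+1)/2$ indices $i\in\{0,\dots,j\}$ have $n(V_i)\ge2$. For at most $3t$ of them, $V_i$ or a neighboring layer meets $H\setminus\gamma$. For at most $k-j-1$ of them, $\gamma$ meets $V_i$ more than once. For each remaining index, $H\cap V_i$ is a single vertex $x$ with $n_x\ge2$, and all neighbors of $x$ in $H$ lie on $\gamma$. Since $\gamma$ is induced, $\out_H(x)\ge\Delta-2$.

Each of these indices therefore accounts for at least $(2d-5)/3\ge\Delta/18$ of the excess over $b_j$ in \eqref{eq:excess}. This proves \eqref{eq:thin}.
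\end{proof}

The restriction $d\ge3$ enters here. In $\ZZ^2$, a corner of a staircase path can be filled without increasing the boundary.

\section{Surgery and the shortest-path comparison}\label{sec:surgery}

Fix distinct edges $e,f$ at distance $\ell$, as in the relevant theorem. All sums in this section are over admissible multi-indices. Define
\[
T=\sum_{\bn}m(\bn)n(e)n(f),
\qquad
T_e=\sum_{\bn}m(\bn)n(e)n(f)\chi_e(\bn),
\]
and define $T_f$ likewise. In (E) these are finite sums. In (L) they converge by Lemma~\ref{lem:tail} with $B=0$.

Some shortest path from $e$ to $f$ has an admissible indicator vector. In (L), project any shortest path coordinatewise onto $\Lambda$. In (E), every third vertex of a shortest path gives a family of disjoint closed neighborhoods, so
\begin{equation}\label{eq:N}
N\ge d(\ell+1)/3\ge2(\ell+1).
\end{equation}
By \eqref{eq:path}, we have $T\ge\fm_\ell$ in both settings.

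\begin{proposition}\label{prop:surgery}
Both $T_e$ and $T_f$ are at most $2p^2\kappa T$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $T_e$. In (L), we may assume that both endpoints of $e$ lie in $\Lambda$, since otherwise $T_e=0$.

First we record a bound. Because $b_j\le\Delta(j+1)$ and $\delta=1/200$,
\[
(1-2\delta)\Bigl(b_j+\frac{\Delta(j+1)}{36}\Bigr)\ge b_j+\frac{\Delta(j+1)}{60}.
\]
Let $\mathcal A_j$ be the set of multi-indices satisfying the hypotheses of Proposition~\ref{prop:thin}. That proposition and Lemma~\ref{lem:tail} give, for $j\le\ell$ and $g\in\{e,f\}$,
\begin{equation}\label{eq:inner}
\sum_{\bn\in\mathcal A_j}m(\bn)n(e)n(g)\le\tau s^{b_j}s^{\Delta(j+1)/60}=p^2\kappa^{j+1}\fm_j .
\end{equation}

A multi-index contributing to $T_e$ has connected support, which contains $e$ and meets $f$. Its support therefore meets each of $V_0,\dots,V_\ell$, and $n(V_0)\ge2$. If $n(V_i)\ge2$ for every $i\le\ell$, then $\bn\in\mathcal A_\ell$. By \eqref{eq:inner}, these terms contribute at most $p^2\kappa^{\ell+1}\fm_\ell\le p^2\kappa T$.

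For each remaining term, let $j\in\{1,\dots,\ell\}$ be the first index with $n(V_j)=1$, and let $v$ be the vertex of the support in $V_j$. Let $\bn_1$ and $\bn_2$ be the restrictions of $\bn$ to the layers of index at most $j$ and at least $j$, respectively. Lemma~\ref{lem:factor} gives
\[
m(\bn)\,n(e)n(f)=m(\bn_1)\,n_1(e)\cdot\frac{m(\bn_2)\,n_2(f)}{m(\one_v)},
\]
because the endpoints of $f$ lie in layers of index at least $\ell\ge j$. Also $\bn_1\in\mathcal A_j$ whenever this term is nonzero.

Fix $j$, $v$ and $\bn_2$. Choose a shortest path $\gamma_v$ from $e$ to $v$, inside $\Lambda$ in setting (L), and put
\[
\bn'=\one_{\gamma_v}+\bn_2-\one_v .
\]
This multi-index is admissible; in (E), note that $|\bn_1|\ge j+1$. It satisfies $n'(e)=1$ and $n'(f)=n_2(f)$. Lemma~\ref{lem:factor} applies to it as well, since $\gamma_v\setminus\{v\}$ lies in layers of index below $j$. Sum over $\bn_1$, using \eqref{eq:inner} with $g=e$ and $\fm_j\le m(\one_{\gamma_v})$. The result is at most
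\[
p^2\kappa^{j+1}\,\frac{m(\one_{\gamma_v})\,m(\bn_2)\,n_2(f)}{m(\one_v)}
=p^2\kappa^{j+1}\,m(\bn')\,n'(e)n'(f).
\]
For fixed $j$, the map $(v,\bn_2)\mapsto\bn'$ is injective. All terms of $T$ are nonnegative, so the terms with first index $j$ contribute at most $p^2\kappa^{j+1}T$. Altogether,
\[
T_e\le p^2T\Bigl(\kappa+\sum_{j\ge1}\kappa^{j+1}\Bigr)\le2p^2\kappa T.\qedhere
\]
\end{proof}

Combining Proposition~\ref{prop:surgery} with \eqref{eq:dlower} gives the key estimate:
\begin{equation}\label{eq:key}
\sum_{\bn\ \mathrm{admissible}}D_eD_f\,m(\bn)\ \ge\ T-\frac{T_e+T_f}p\ \ge\ (1-4\kappa)T\ \ge\ \frac{\fm_\ell}2 .
\end{equation}
None of its constants depends on $\ell$ or $q$.

\section{Proof of the main theorems and graph examples}\label{sec:proofs}

Regard $\Zhat$ as a function of the two parameters $p_e,p_f$. Differentiating \eqref{eq:measure} gives, at $p_e=p_f=p$,
\begin{equation}\label{eq:cov}
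\Cov(X_e,X_f)=p^2D_eD_f\log\Zhat .
\end{equation}

\subsection{The lattice}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $G'$ be the subgraph of $\ZZ^d$ formed by the edges meeting $\Lambda$. In $G_\Lambda$, the exponent $k(\omega)-1$ counts the clusters contained in $\Lambda$. Hence $\Zhat=\cZ_{G'}(\one_\Lambda)$, and Lemma~\ref{lem:moment} gives
\[
-\log\Zhat=\sum_{\bn\ \mathrm{admissible}}m(\bn).
\]
By the same lemma, $\cZ_{G'}(t\one_\Lambda)$ has no zero in a closed complex disk $|t|\le t_0$ with $t_0>1$. This remains true for complex $p_e,p_f$ near $p$. The series, grouped by $|\bn|$, therefore converges uniformly in such a neighborhood and may be differentiated termwise.

Equations \eqref{eq:key} and \eqref{eq:cov} now give $\Cov(X_e,X_f)\le-p^2\fm_\ell/2$. Since $b_\ell\le2d(\ell+1)$, this is the stated bound. It does not depend on $\Lambda$, so it passes to weak limits.
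\end{proof}

\subsection{Finite expanders}

Without a boundary, we first have to remove the polymers containing more than half of the vertices. We use the following form of the Koteck\'y--Preiss theorem \cite{KP}, as given in \cite[Theorem~1 and equation~(4)]{Ueltschi}.

Suppose that $\rho:\cH\to[0,\infty)$ and $\lambda>0$ satisfy $\sum_{C\ni x}\rho(C)e^{\lambda|C|}\le\lambda$ for every vertex $x$. For polymers in $\cH$ that are required to be disjoint, the Mayer expansion then converges absolutely to a logarithm of the partition function, for all activities bounded by $\rho$ in absolute value. Moreover,
\begin{equation}\label{eq:KP}
\sum_{\substack{\Gamma=(C_1,\dots,C_k)\\ x\in C_1\cup\dots\cup C_k}}\frac{|\varphi(\Gamma)|}{k!}\prod_i\rho(C_i)\le\lambda
\qquad(x\in V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
We let $s_e,s_f$ range over $[0,s]$ and keep the other parameters fixed. Derivatives are evaluated at $s_e=s_f=s$. Put $\lambda=d^{-2}$ and $\rho(C)=4s^{\delta|\partial C|}$. By \eqref{eq:iso} and \eqref{eq:smallE}, $e^{\lambda|C|}\le s^{-\delta|\partial C|/2}$ for $C\in\cH$. Since $4\eta\le\lambda$, the hypothesis of \eqref{eq:KP} follows from \eqref{eq:small}.

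Any list of members of $\cH$ with total size greater than $N/2$ has total boundary at least
\begin{equation}\label{eq:B0}
B_0:=\max\bigl\{hN/2,\ \tfrac83d(\ell+1)\bigr\}.
\end{equation}
Indeed, \eqref{eq:iso} gives the lower bounds $hN/2$ and $16\min\{N/2,d(r+2)\}$, and we apply \eqref{eq:N} and $\ell\le r$.

\smallskip\noindent\emph{Step 1: the truncated model.}
Let $\Xi(z)$ be the right side of \eqref{eq:polymer} with all polymers restricted to $\cH$, and let $\Xi=\Xi(\one_V)$. Then $-\log\Xi=\sum_\Gamma\wt(\Gamma)$, summed over tuples in $\cH$. By \eqref{eq:KP},
\begin{equation}\label{eq:Xi}
e^{-N\lambda}\le\Xi\le1.
\end{equation}
A tuple of length $k$ has $n(e)n(f)\le(2k)^2\le4^k$. Lemma~\ref{lem:derivative} and \eqref{eq:KP} therefore justify termwise differentiation.

The tuples of total size at most $N/2$ give exactly the left side of \eqref{eq:key}. Among the others, only those meeting $e$ contribute. By \eqref{eq:activity}, \eqref{eq:dabs}, \eqref{eq:KP} and \eqref{eq:B0}, their total absolute contribution is at most
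\[
2\lambda p^{-2}\tau s^{(1-\delta)B_0}\le p^{-2}\tau s^{2d(\ell+1)}\le\kappa\fm_\ell .
\]
It follows that
\begin{equation}\label{eq:trunc}
D_eD_f\log\Xi\le-\fm_\ell/4 .
\end{equation}

\noindent\emph{Step 2: comparison with the partition function.}
Let $\Sigma$ be the sum of $\prod_{C\in\mathcal C}s^{|\partial C|/2}$ over families $\mathcal C\subseteq\cH$ of disjoint sets with total size greater than $N/2$. Each edge lies in the boundary of at most two members of such a family. The corresponding summand thus bounds the probability that all members of $\mathcal C$ are clusters. Define
\[
Y(z)=\EE\prod_{K:\,|K|\le N/2}(1-\tau z^K).
\]

If some cluster has more than $N/2$ vertices, the product at $z=\one_V$ equals $q^{k(\omega)-1}$. Otherwise it equals $q^{k(\omega)}$, which differs from $q^{k(\omega)-1}$ by at most $\tau$. Hence $|\Zhat-Y(\one_V)|\le\tau\Sigma$.

Both $Y(z)$ and $\Xi(z)$ agree with $\cZ_G(z)$ in all degrees up to $N/2$. For each of them, the absolute values of the coefficients of higher degree sum to at most $\tau\Sigma$. For $Y$ this follows by expanding the product, and for $\Xi$ it follows from \eqref{eq:activity}. Consequently $|\Zhat-\Xi|\le3\tau\Sigma$.

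To bound $\Sigma$, write $\frac12-\delta=0.45+0.045$. By \eqref{eq:B0} and \eqref{eq:smallE}, we have $s^{0.45B_0}\le s^{1.2d(\ell+1)}$ and $s^{0.045B_0}\le e^{-3N\lambda}$. Therefore
\[
\Sigma\le s^{(1/2-\delta)B_0}\prod_{C\in\cH}\bigl(1+s^{\delta|\partial C|}\bigr)
\le s^{1.2d(\ell+1)}e^{-2N\lambda}.
\]
Since $\tau s^{1.2d(\ell+1)}\le\kappa\fm_\ell$, we conclude that
\begin{equation}\label{eq:error}
\varepsilon:=\sup_{s_e,s_f\in[0,s]}|\Zhat-\Xi|\le3\kappa\,\fm_\ell\,e^{-2N\lambda}.
\end{equation}

\noindent\emph{Step 3: strict negativity.}
Both $\Zhat$ and $\Xi$ take values in $[0,1]$ on the square $[0,s]^2$. Both are polynomials of degree at most two in each of $s_e,s_f$. For $\Xi$, this holds because in a disjoint family an edge is either inside one polymer or on the boundary of at most two.

For a polynomial $P$ with these degrees, Markov's inequality for derivatives gives $|D_eP|,|D_fP|\le8\|P\|$ and $|D_eD_fP|\le64\|P\|$, where $\|P\|$ is the supremum on the square. Put $\cR(P)=P\,D_eD_fP-D_eP\,D_fP$. By \eqref{eq:Xi} and \eqref{eq:error},
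\[
|\cR(\Zhat)-\cR(\Xi)|\le256\,\varepsilon\le768\,\kappa\,\fm_\ell\,\Xi^2 .
\]
Equation \eqref{eq:trunc} says that $\cR(\Xi)\le-\fm_\ell\Xi^2/4$. As $\kappa\le10^{-4}$, we obtain $\cR(\Zhat)\le-\fm_\ell\Xi^2/6$. Also $\Zhat\le(1+3\kappa)\Xi$. Finally, \eqref{eq:cov} gives
\[
\Cov(X_e,X_f)=p^2\,\frac{\cR(\Zhat)}{\Zhat^2}\le-\frac{p^2\fm_\ell}{10},
\]
and $b_\ell\le d(\ell+1)$ completes the proof.
\end{proof}

\subsection{Spectral examples and Cartesian powers}\label{sec:examples}

Let $\lambda_2$ be the second largest adjacency eigenvalue of a $d$-regular graph. Then $|\partial S|\ge(d-\lambda_2)|S|/2$ whenever $|S|\le N/2$ \cite{AM}. Corollary~\ref{cor:all} therefore applies as soon as $d-\lambda_2\ge32$.

By Friedman's theorem \cite{Friedman}, this holds with probability tending to one for a uniformly random $d$-regular graph of any fixed degree $d\ge46$. The corollary also applies, in large degree, to every family with $|\partial S|\ge h_0d|S|$ for a fixed $h_0>0$. This covers the spectral examples and the random regular graphs of diverging degree in \cite[Section~6]{TZ}, whatever their diameter. The remaining examples there are product graphs.

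\begin{corollary}\label{cor:product}
Let $B$ be a finite connected simple regular graph with $b\ge2$ vertices, and let $G_n$ be its $n$-th Cartesian power. There is a constant $C_B$ such that, for all large $n$, every pair of distinct edges of $G_n$ is strictly negatively correlated whenever $q\in[0,1)$ and $p\ge C_B(\log n)/n$. This includes hypercubes and tori of fixed side length.
\end{corollary}

\begin{proof}
By \cite[Section~3.5]{DS}, there is $y>0$, depending only on $B$, such that
\[
|\partial S|\ge y|S|\bigl(n-\log_b|S|\bigr)
\]
for every nonempty vertex set $S$ of $G_n$. The first inequality in \eqref{eq:iso} thus holds with $h=\min\{1,y\log_b2\}$.

Let $r$ be the diameter of $G_n$. Both $r$ and the degree $d$ are proportional to $n$. If $n-\log_b|S|\ge16/y$, then $|\partial S|\ge16|S|$. Otherwise, for $|S|\le b^n/2$ and large $n$,
\[
|\partial S|\ge h\,b^{\,n-16/y}\ge16\,d(r+2).
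\]
Theorem~\ref{thm:expander} now applies to all pairs of edges.
\end{proof}

\appendix
\section{Notation index}\label{sec:index}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Location\\
\midrule
$\Zhat$, $\cZ_G(z)$ & Partition function, and its version in a field & \eqref{eq:measure}, \eqref{eq:Z}\\
$\zeta(C)$ & Nonnegative polymer activity & \eqref{eq:activity}\\
$\wt(\Gamma)$, $m(\bn)$ & Weight of a tuple; coefficient of $-\log\cZ_G$ & \eqref{eq:log}\\
$D_e$, $\chi_e$ & Edge derivative; indicator that $e$ lies in the support & Lemma~\ref{lem:derivative}\\
$b_j$, $\fm_j$ & Boundary size and weight bound for an induced path & \eqref{eq:path}\\
$\Delta$, $\cH$, $c(\bn)$ & Degree, family of hulls, cost & Section~\ref{sec:estimates}\\
$\delta$, $\eta$, $\kappa$ & Small parameters & \eqref{eq:small}\\
$T$, $T_e$ & Positive main sum; its part with $\chi_e=1$ & Section~\ref{sec:surgery}\\
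\bottomrule
\end{tabular}
\end{center}

\end{document}
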